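\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
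\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title[A potential for bounded orbits]{A potential function for bounded orbits\\ and bounded geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two recent theorems of C.~Wu:
\begin{enumerate}
\item[(i)] for a lattice $\Gamma$ in a Lie group $G$, the points of $G/\Gamma$ with bounded orbit under an $\Ad$-diagonalizable flow form a hyperplane absolute winning set;
\item[(ii)] at each point of a finite volume locally symmetric space of non-compact type, so do the directions of bounded geodesic rays.
\end{enumerate}
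Alice plays the hyperplane absolute game directly, and keeps one explicit sum of heights bounded. The proof needs no quantitative non-divergence, no fractal measures and no auxiliary game. One strategy serves for all lattices, including those of real rank one.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{Bounded orbits on homogeneous spaces}
Consider a lattice $\Gamma$ in a Lie group $G$, and a one-parameter subgroup $F=\{g_t:t\in\RR\}$ acting on $X=G/\Gamma$. We assume that $F$ is \textsl{$\Ad$-diagonalizable}, meaning that each $\Ad(g_t)$ is diagonalizable over $\CC$. Put
$$
F^+=\{g_t:t\geq0\},\qquad H=\{h\in G:g_{-t}hg_t\to 1\text{ as }t\to+\infty\}.
$$
A subset of $X$ is called \textsl{bounded} if it is relatively compact.

Dani \cite{Dani85,Dani86} showed that bounded orbits are abundant for certain flows on the space of lattices and for flows in real rank one. Kleinbock and Margulis \cite{KM96} obtained full Hausdorff dimension in general, and Kleinbock and Weiss \cite{KW13} obtained a winning property for a game that depends on the flow. An, Guan and Kleinbock \cite[Conjectures 7.1 and 7.2]{AGK} predicted the \textsl{hyperplane absolute winning} (HAW) property, which survives intersection over countably many flows, and they proved it for $\SL_3(\RR)/\SL_3(\ZZ)$. The analogous Diophantine problem was solved for weighted vectors by Beresnevich, Nesharim and Yang \cite{BNY21}, and for weighted matrices by Wu \cite{Wu26a}. Wu then proved both conjectures.

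\begin{theorem}[\cite{Wu26b}]\label{T:orbits}
Let $G,\Gamma,X,F,H$ be as above.
\begin{enumerate}
\item[(i)] The set $\{x\in X:Fx\text{ is bounded}\}$ is HAW on $X$.
\item[(ii)] For every $x\in X$, the set $\{h\in H:F^+hx\text{ is bounded}\}$ is HAW on $H$.
\end{enumerate}
\end{theorem}

\subsection{Bounded geodesics on locally symmetric spaces}
The second theorem was conjectured by Guan and Wu \cite{GW26}, who proved it for certain quotients of $\SL_3(\RR)$.

\begin{theorem}[\cite{Wu26b}]\label{T:geodesics}
Let $M$ be a finite volume locally symmetric space of non-compact type, and let $p\in M$. The unit vectors at $p$ that generate bounded geodesic rays form an HAW subset of the unit sphere $S_pM$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorems \ref{T:orbits} and \ref{T:geodesics}.

\subsection{Strategy of the proof and organization of the paper}
The proof in \cite{Wu26b} follows the scheme of \cite{BNY21,BNY22}, which is also used in \cite{Wu26a,DS26}. The HAW property is reduced to a statement about all Ahlfors regular absolutely decaying measures. That statement is proved by playing the Cantor potential game, with quantitative non-divergence supplying the covers. In addition, \cite{Wu26b} constructs a special rational representation, uses Liouville's inequality, and treats real rank one by a separate argument.

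None of these steps is needed here. We work in the adjoint representation. To a linear map $s$ and a ball $B$ we attach a height $\hgt(s,B)\geq1$, which is large when $s$ makes some cusp vector short on the whole of $B$. For $s$ we take an element of the flow multiplied by a product of diagonal \textsl{twists} $b_1,\dots,b_J$. The heights have three properties.
\begin{itemize}
\item On a fixed ball, the heights that we use are bounded (Proposition \ref{P:global}).
\item On a ball that is large for the time considered, a height is either $1$ or a small fraction of a height with one more twist (Proposition \ref{P:local}).
\item Alice can keep any weighted sum of small powers of heights from growing by more than a fixed factor (Proposition \ref{P:hold}).
\end{itemize}
Summing over all products of twists, with geometric weights, gives a potential that satisfies $\Phi_{q+1}\leq\frac12\Phi_q+C$. Its first term controls the orbit.

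Several ideas are borrowed. Extra diagonal twists were introduced in \cite{BNY21,BNY22}. Our pair of twists, the alternative in Lemma \ref{L:twists}, and the freezing of the direction of the flow are adapted from \cite{Wu26a,Wu26b}. There the alternative rests on an operator of rank one. We observe that the whole highest root space does the same job in the adjoint representation. The heights are modelled on those of Eskin, Margulis and Mozes \cite{EMM98}, with suprema over balls as in \cite{KM98}. Khalil \cite{Kha20} used such functions in modified Schmidt games. Lemma \ref{L:one} is essentially known \cite{Sch69,BFS13,FKMS18}, and Lemma \ref{L:many} is in the spirit of the percentage and potential games of \cite{BFS13,FSU18}. The proof of Proposition \ref{P:global} is a standard argument, as in \cite{Shah96,KW13}, and the final reductions follow \cite{KM96,GW26,Wu26b}. The main new point is the potential, which replaces the measure-theoretic scheme.

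Section \ref{S:pre} contains two lemmas on polynomials in the game. Section \ref{S:cusp} introduces the cusp vectors and the twists. Its input is Margulis' arithmeticity theorem and the reduction theory of Garland and Raghunathan. Section \ref{S:estimates} proves the first two properties above, using \L ojasiewicz's inequality for the second. Section \ref{S:winning} gives Alice's strategy, and Section \ref{S:proofs} deduces the two theorems.

\section{Preliminaries}\label{S:pre}

\subsection{The hyperplane absolute game}
All balls are closed Euclidean balls.

\begin{definition}[\cite{BFKRW12,KW15}]
Let $U\subseteq\RR^n$ be open and let $0<\beta<1/3$. Bob first plays a ball in $U$. Whenever he has played a ball $B$ of radius $\rho$, Alice deletes a neighborhood of an affine hyperplane, of radius at most $\beta\rho$. Bob then plays a ball of radius at least $\beta\rho$ in what remains of $B$. A set $S$ is \textsl{HAW on $U$} if, for every $\beta$, Alice can ensure that either the radii do not tend to $0$, or the common point of the balls lies in $S$.
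\end{definition}

Such a set is dense in $U$. It therefore also meets the intersection of the balls when the radii do not tend to $0$, which is the convention of \cite{BFKRW12}.

A subset of a $C^1$ manifold is \textsl{HAW} if it is HAW in every chart of an atlas. This does not depend on the atlas, and a countable intersection of HAW sets is HAW \cite[Corollary 3.4 and Proposition 3.5]{KW15}. In particular, the property can be checked near each point in any $C^1$ coordinates.

We often use the following remark. If Bob's current radius exceeds $\tau$, then his first ball of radius at most $\tau$ has radius greater than $\beta\tau$.

\subsection{Polynomials in the game}
For a map $f$ from a ball $B$ to a Euclidean space, write $\|f\|_B=\sup_{z\in B}\|f(z)\|$. Let $f,f_1,\dots,f_J$ be polynomial maps on $\RR^n$ of degree at most $D$. Let $B'\subseteq B$ be balls of radii $\rho'$ and $\rho$, and let $\xi\in\RR^n$. Then
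\begin{align}
\|f\|_B&\ll(\rho/\rho')^D\|f\|_{B'},\label{E:remez}\\
\|\partial_\xi f\|_B&\ll\rho^{-1}\|\xi\|\,\|f\|_B,\label{E:markov}\\
\prod_{j}\|f_j\|_B&\ll\sup_{z\in B}\prod_j\|f_j(z)\|,\label{E:product}
\end{align}
with constants depending only on $n,D,J$. Indeed, it suffices to treat real-valued polynomials. The first two bounds follow from the equivalence of norms, after rescaling $B'$ or $B$ to the unit ball. The third follows by rescaling and compactness, since a product of nonzero polynomials is nonzero.

\begin{lemma}\label{L:one}
There is $c=c(n,D,\beta)\in(0,\frac12]$ with the following property. Suppose that Bob has just played a ball $B$ of radius $\rho$, and let $f$ be a real polynomial of degree at most $D$. Then Alice can play so that $|f|\geq c\|f\|_B$ on every later ball of radius at most $c\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho=\|f\|_B=1$, and we use induction on $D$. If $\|\nabla f\|_B\leq1/4$, then $|f|\geq1/2$ on $B$ and we are done. This covers $D=0$.

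Otherwise, apply the induction hypothesis, with its constant $c'$, to a derivative $\partial_\xi f$ with $\|\xi\|=1$ and $\|\partial_\xi f\|_B>1/4$. Alice thus ensures that $\|\nabla f\|\geq c'/4$ on every ball of radius at most $c'$.

By \eqref{E:markov} there is $C=C(n,D)\geq1$ such that, on any ball of radius $\tau$ in $B$, the polynomial $f$ is within $C\tau^2$ of its first order Taylor polynomial $\ell$ at the center. Put $\tau_0=\beta c'/(8C)$, and consider Bob's first ball of radius $\tau\leq\tau_0$. Alice deletes the $\beta\tau$-neighborhood of the hyperplane $\{\ell=0\}$. On all later balls,
$$
|f|\geq\beta\tau c'/4-C\tau^2\geq\beta\tau c'/8.
$$
Since $\tau>\beta\tau_0$, we may take $c=\beta^2\tau_0c'/8$.
\end{proof}

\begin{lemma}\label{L:many}
There are $\delta\in(0,1]$ and $C_0\geq1$, depending only on $n,D,\beta$, with the following property. Suppose that Bob has just played a ball $B$. Let $(f_i)_{i\in I}$ be countably many nonzero real polynomials of degree at most $D$, and let $a_i\geq0$ be summable weights. Then Alice can play so that every later ball $B'$ satisfies
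$$
\sum_{i\in I}a_i\left(\frac{\|f_i\|_B}{\|f_i\|_{B'}}\right)^{\delta}\leq C_0\sum_{i\in I}a_i.
$$
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma \ref{L:one}. Put $B^0=B$, and let $B^{j+1}$ be Bob's first ball whose radius is at most $c$ times that of $B^j$. Round $j$ consists of the moves after $B^j$, up to and including $B^{j+1}$. By \eqref{E:remez} there is $T=T(n,D,\beta)\geq2/c$ such that $\|f_i\|_{B^j}\leq T\|f_i\|_{B'}$ for all $i$ and every ball $B'$ played in round $j$.

Alice keeps a list $I_j$ of indices, starting with $I_0=I$. In the space of polynomials of degree at most $D$, the unit sphere of $\|\cdot\|_{B^j}$ is covered by $N=N(n,D,\beta)$ balls of radius $c/2$ centered on it. Choose one of them, with center $f$, that contains $f_i/\|f_i\|_{B^j}$ for a set of $i\in I_j$ carrying at least $1/N$ of the weight of $I_j$. Remove these indices from $I_j$ to form $I_{j+1}$. In round $j$, Alice applies Lemma \ref{L:one} to $f$. As a result,
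$$
|f_i|\geq(c/2)\|f_i\|_{B^j}\quad\text{on }B^{j+1},\qquad\text{for all }i\in I_j\smallsetminus I_{j+1}.
$$

Let $B'$ be played in round $m$. Given $i$, let $j\leq m$ be maximal with $i\in I_j$. Whether $j=m$ or $j<m$, we have $\|f_i\|_{B^j}\leq T\|f_i\|_{B'}$. Hence $\|f_i\|_B\leq T^{j+1}\|f_i\|_{B'}$. The weight of $I_j$ is at most $(1-1/N)^j\sum_ia_i$. So it suffices to choose $\delta$ with $(1-1/N)T^\delta<1$, and to put $C_0=\sum_{j\geq0}(1-1/N)^jT^{\delta(j+1)}$.
\end{proof}

\section{Cusp Vectors and Twists}\label{S:cusp}

In Sections \ref{S:cusp}--\ref{S:winning}, $G$ is a connected semisimple Lie group with trivial center and no compact factors, and $\Gamma$ is an irreducible lattice that is not cocompact. Replacing $\Gamma$ by a commensurable lattice does not affect the boundedness of orbits.

Let $\fg=\Lie(G)$ and $d=\dim\fg$, and identify $G$ with $\Ad(G)\subseteq\SL(\fg)$. Fix a Cartan involution $\sigma$, with decomposition $\fg=\fk\oplus\fp$ and maximal compact subgroup $K$. Fix a maximal abelian subspace $\fa\subseteq\fp$ and an open Weyl chamber $\fa^+$. A \textsl{highest root} is the highest restricted root of one of the simple ideals $\fg_i$ of $\fg$.

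We give $\fg$ the inner product defined by $\sigma$ and the Killing form. Then the root spaces are orthogonal, $\fa$ acts by symmetric operators, and $G$ is closed under transposition. Both $\SL(\fg)$ and $\fg$ act on the exterior algebra $V=\bigwedge\fg$, the latter by derivations. A nonzero vector $v_1\wedge\dots\wedge v_r$ \textsl{represents} the span of $v_1,\dots,v_r$. If it is annihilated by $E\in\fg$, then this span is invariant under $\ad E$.

\subsection{The cusp vectors}\label{SS:cusp}
We define a set $\cW$ of \textsl{cusp vectors}, a cone $\cC$ with $\cW\subseteq\cC\subseteq V$, and a group $\hG$ with $G\subseteq\hG\subseteq\SL(\fg)$.

\medskip
\textsl{Real rank at least two.} We use Margulis' arithmeticity theorem; see \cite[Corollary 6.1.10]{Zim84} and \cite[Chapter 5]{Mor15}. As $\Gamma$ is not cocompact, it gives a number field $\KK$ and an absolutely simple Lie algebra $\fg_\KK$ over $\KK$ with $\fg=\fg_\KK\otimes_\QQ\RR$, such that $\Gamma$ is commensurable with the stabilizer in $G$ of an $\cO_\KK$-lattice $\fg_\ZZ\subseteq\fg_\KK$. We take $\Gamma$ to be this stabilizer, and scale the inner product so that $\fg_\ZZ$ has covolume $1$.

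To a $\KK$-subspace $W\subseteq\fg_\KK$ we attach the wedge product of a $\ZZ$-basis of $W\cap\fg_\ZZ$, which is defined up to sign. Let $\cW$ consist of the vectors attached to the nonzero proper $\KK$-subspaces. Let $\cC$ consist of all vectors that represent a subspace of the form
\begin{equation}\label{E:split}
\bigoplus_iW_i,\qquad\text{where } 0\neq W_i\subsetneq\fg_i\text{ for every simple ideal }\fg_i.
\end{equation}
The simple ideals of $\fg$ are the completions of $\fg_\KK$ at the archimedean places of $\KK$, and $W\otimes_\QQ\RR$ is the sum of the corresponding completions of $W$. Hence $\cW\subseteq\cC$. Put $\hG=\SL(\fg)$.

\medskip
\textsl{Real rank one.} Here $\fg$ is simple. Let $\fn$ be the sum of the positive root spaces, let $\cC$ consist of all vectors that represent a $G$-conjugate of $\fn$, and put $\hG=G$. We use the reduction theory of \cite{GR70}, in the form given in \cite[Proposition 3.1]{KW13}. It provides a finite union of $\Gamma$-orbits $\cW\subseteq\cC$ and a number $\epsilon_0>0$ such that:
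\begin{enumerate}
\item[(R1)] for $\Omega\subseteq G$, the set $\Omega\Gamma\subseteq G/\Gamma$ is bounded if and only if $\inf\{\|gw\|:g\in\Omega,\ w\in\cW\}>0$;
\item[(R2)] for each $g\in G$, at most one $w\in\cW$, up to sign, satisfies $\|gw\|<\epsilon_0$.
\end{enumerate}

\medskip
In both cases $\cC$ is $G$-invariant. Its unit vectors form finitely many orbits of a compact group, namely $\prod_i\mathrm{O}(\fg_i)$ or $K$. Every vector of $\cC$ represents a subspace of the form \eqref{E:split}, so \textsl{no vector of $\cC$ is annihilated by a simple ideal of $\fg$}.

\begin{lemma}\label{L:mahler}
We have $\inf_{w\in\cW}\|w\|>0$. If $\Omega\subseteq G$ and $\inf\{\|gw\|:g\in\Omega,\ w\in\cW\}>0$, then $\Omega\Gamma$ is bounded in $G/\Gamma$.
\end{lemma}

\begin{proof}
In rank one, both claims follow from (R1). In higher rank, the first holds because $\cW\subseteq\bigwedge\fg_\ZZ$. For the second, let $x_1,\dots,x_m$ be a $\ZZ$-basis of $\cO_\KK$, and let $0\neq v\in\fg_\ZZ$. Then $x_1v\wedge\dots\wedge x_mv$ is a nonzero integer multiple of the cusp vector $w$ attached to $\KK v$. Since $G$ commutes with $\KK$, we get $\|gw\|\ll\|gv\|^m$ for all $g\in G$. By Mahler's criterion, the lattices $g\fg_\ZZ$ with $g\in\Omega$ form a bounded set. Finally, the map $g\Gamma\mapsto g\fg_\ZZ$ is proper \cite[Theorem 1.13]{Rag72}.
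\end{proof}

\subsection{The twists}

\begin{lemma}\label{L:twists}
There are $b_1,\dots,b_J\in\hG$, each acting by a positive scalar on every weight space of $\fa$ in $\fg$, with the following property. If $\theta$ is a highest root and $\zeta\in\cC$ is annihilated by $\fg_\theta$, then $b_j\zeta=\lambda\zeta$ for some $j$ and some $\lambda\leq e^{-1}$.
\end{lemma}

\begin{proof}
Let $W$ be the subspace represented by $\zeta$, and let $r=\dim W$. Then $0<r<d$ and $[\fg_\theta,W]\subseteq W$.

Suppose first that the rank is one. Let $P$ be the normalizer of $\fn$, and write $W=g\fn$. Then $\exp\fg_\theta$ fixes the point $gP$ of $G/P$. By the Bruhat decomposition, $\exp\fn$ acts freely on the complement of the point $P$. So $W=\fn$. We take $J=1$ and $b_1=\exp(-Y)$, where $Y\in\fa$ and $\theta(Y)=1$.

In higher rank, we claim that
\begin{equation}\label{E:alternative}
W\perp\fg_{-\theta}\qquad\text{or}\qquad W\supseteq\fg_\theta.
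\end{equation}
Suppose that some $x\in W$ has a nonzero component $x_-$ in $\fg_{-\theta}$. Then $E'=\sigma x_-$ lies in $\fg_\theta$, and $[E',x_-]$ is an element of $\fa$ on which $\theta$ does not vanish \cite[Proposition 6.52]{Kna02}. Since $\theta$ is a highest root, the only weight $\alpha$ of $\fa$ in $\fg$ for which $\alpha+2\theta$ is again a weight is $\alpha=-\theta$. So for every $E\in\fg_\theta$, the vector
$$
[E,[E',x]]=[E,[E',x_-]]\in W
$$
is a nonzero scalar times $E$. This proves \eqref{E:alternative}.

Let $m=\dim\fg_\theta$. Let $b_\theta^-$ act by $e^{d-m}$ on $\fg_{-\theta}$ and by $e^{-m}$ on its orthogonal complement. Let $b_\theta^+$ act by $e^{m-d}$ on $\fg_\theta$ and by $e^m$ on its orthogonal complement. Both maps have determinant $1$. In the first case of \eqref{E:alternative} we have $b_\theta^-\zeta=e^{-mr}\zeta$, and in the second $b_\theta^+\zeta=e^{-m(d-r)}\zeta$. We let $b_1,\dots,b_J$ be the maps $b_\theta^\pm$ for all highest roots $\theta$.
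\end{proof}

The $b_j$ act on $V$ by positive symmetric operators that commute with each other and with $\fa$. Fix $\kappa>0$ such that all $b_j^{\pm1}$ have norm at most $e^\kappa$ on $V$. For $\bk\in\NN_0^J$, write $b^{\bk}=b_1^{k_1}\cdots b_J^{k_J}$ and $|\bk|=k_1+\dots+k_J$. Let $\be_1,\dots,\be_J$ be the standard basis of $\ZZ^J$.

\section{Global and Local Estimates for Heights}\label{S:estimates}

A \textsl{face} is a subset of $\overline{\fa^+}$ defined by requiring some simple roots to vanish and the others to be positive. Every restricted root has constant sign on a face $\fc$. Let $\fh$ be the sum of the root spaces that are positive on $\fc$, and let $\fq$ be the sum of all other weight spaces of $\fa$. Thus $\fg=\fq\oplus\fh$.

Fix a face $\fc\neq\{0\}$, a linear surjection $\psi:\RR^n\to\fh$ and an element $g\in G$, and put
$$
u(z)=\exp(\psi(z))\,g\qquad(z\in\RR^n).
$$
For $s\in\hG$ and $w\in V$, let $suw$ denote the map $z\mapsto su(z)w$. It is a polynomial whose degree is bounded in terms of $d$. Fix also a compact set $\cY\subseteq\fc$ such that $\max_\alpha\alpha(Y)=1$ for all $Y\in\cY$, the maximum being over the restricted roots. We write $e^{tY}$ for $\exp(tY)$. Implied constants may depend on these data.

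\begin{definition}
Let $0<\epsilon<1$ be a parameter, to be chosen later. For $s\in\hG$, a ball $B$, and $w\in\cW$ of degree $r$, put
$$
\eta_w(s,B)=\frac{\epsilon^{r(d-r)}}{\|suw\|_B},\qquad
\hgt(s,B)=\max\Big\{1,\ \sup_{w\in\cW}\eta_w(s,B)\Big\}.
$$
\end{definition}

The height is finite by Lemma \ref{L:mahler}.

\subsection{The global estimate}

\begin{proposition}\label{P:global}
There is $\mu>0$ such that, for every ball $B$,
$$
\|e^{tY}uw\|_B\gg_B e^{\mu t}\qquad\text{for all }t\geq0,\ Y\in\cY,\ w\in\cW.
$$
\end{proposition}

\begin{proof}
All elements of $\fc$ generate the same nonzero ideal $\fg'$, and it contains $\fh$. Let $V_0\subseteq V$ be the subspace annihilated by $\fg'$. Both $V_0$ and $V_1=V_0^\perp$ are $G$-invariant. Let $V^+\subseteq V_1$ be the subspace annihilated by $\fh$. It is $\fa$-invariant, so the orthogonal projection $P^+:V\to V^+$ commutes with $\fa$.

Let $v\in V^+$ be a nonzero vector of weight $\chi$, and let $Y\in\cY$. By the Poincar\'e--Birkhoff--Witt theorem, $\cU(\fg)v=\cU(\fq)v$. So the eigenvalues of $Y$ on this $\fg$-module are at most $\chi(Y)$. Their sum is $0$. They are not all $0$, since otherwise $\fg'$ would annihilate $v$. Hence $\chi(Y)>0$. By compactness, there is $\mu>0$ such that $\chi\geq\mu$ on $\cY$ for all weights $\chi$ in $V^+$.

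Consider the seminorm $|v|=\sup_{z\in B}\|P^+\exp(\psi(z))v\|$ on $V$. A polynomial that vanishes on $B$ vanishes everywhere, so its kernel is $\{v:P^+\exp(\fh)v=0\}$. This kernel contains $V_0$ and is invariant under the unipotent group $\exp\fh$. Its intersection with $V_1$ contains no nonzero vector of $V^+$, and is therefore zero by Engel's theorem. So the kernel equals $V_0$, which does not meet $\cC$. By compactness, $|v|\gg_B\|v\|$ on $\cC$. We conclude that
$$
\|e^{tY}uw\|_B\geq\|e^{tY}P^+uw\|_B\geq e^{\mu t}|gw|\gg_Be^{\mu t}\|gw\|\gg e^{\mu t}.\qedhere
$$
\end{proof}

\subsection{The local estimate}
We use \L ojasiewicz's inequality \cite[Theorem 6.4]{BM88} in the following form. If $f_1,f_2$ are real analytic functions on a compact analytic manifold, and $f_1$ vanishes wherever $f_2$ does, then $|f_1|\ll|f_2|^\gamma$ for some $\gamma\in(0,1]$.

\begin{proposition}\label{P:local}
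Given $L\in\NN$ and $\beta>0$, the following holds for all sufficiently large $R$, and for every $\epsilon$. Let $\bk\in\NN_0^J$, $Y\in\cY$ and $t\geq0$, and let $B$ be a ball whose radius $\rho$ satisfies $\rho e^t\geq\beta e^{(|\bk|+1)R}$. Then $s=b^{L\bk}e^{tY}$ satisfies
$$
\hgt(s,B)\leq\max\Big\{1,\ 2e^{-L}\max_j\hgt(b_j^Ls,B)\Big\}.
$$
\end{proposition}

\begin{proof}
Let $P_j$ be the orthogonal projection of $V$ onto the sum of the eigenspaces of $b_j$ with eigenvalue greater than $e^{-1}$. Since $Y\in\overline{\fa^+}$, some highest root $\theta$ has $\theta(Y)=1$. Fix a basis $(E_i)$ of $\fg_\theta$. By Lemma \ref{L:twists}, on the unit vectors of $\cC$ the function $\prod_j\|P_jv\|^2$ vanishes wherever $\sum_i\|E_iv\|^2$ does. By \L ojasiewicz's inequality and homogeneity,
\begin{equation}\label{E:loj}
\prod_{j=1}^J\|P_jv\|\ll\|v\|^{J-\gamma}\max_i\|E_iv\|^\gamma\qquad(v\in\cC).
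\end{equation}
There are finitely many highest roots, so one $\gamma\in(0,1]$ works for all of them.

Let $w\in\cW$, and put $\zeta(z)=e^{tY}u(z)w\in\cC$. Since $\theta(Y)=1$ is the largest value of a root at $Y$, the space $\fg_\theta$ lies in the center of $\fh$. Fix $\xi_i\in\RR^n$ with $\psi(\xi_i)=E_i$. Then $\zeta(z+a\xi_i)=\exp(ae^tE_i)\zeta(z)$ for $a\in\RR$, so $\partial_{\xi_i}\zeta=e^tE_i\zeta$. By \eqref{E:markov},
$$
\|E_i\zeta\|_B\ll(\rho e^t)^{-1}\|\zeta\|_B.
$$
With \eqref{E:product} and \eqref{E:loj}, this gives $\prod_j\|P_j\zeta\|_B\ll(\rho e^t)^{-\gamma}\|\zeta\|_B^J$. So there is an index $j$ with
$$
\|P_j\zeta\|_B\leq C(\rho e^t)^{-\gamma/J}\|\zeta\|_B,
$$
where $C$ depends only on the fixed data.

Write $b=b^{L\bk}$ and split $\zeta=(1-P_j)\zeta+P_j\zeta$. Since $P_j$ commutes with $b$, and $\|\zeta\|_B\leq e^{\kappa L|\bk|}\|b\zeta\|_B$, we get
\begin{align*}
\|b_j^Lb\zeta\|_B&\leq e^{-L}\|b\zeta\|_B+e^{\kappa L(|\bk|+1)}\|P_j\zeta\|_B\\
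&\leq\Big(e^{-L}+C\beta^{-\gamma/J}e^{(2\kappa L-\gamma R/J)(|\bk|+1)}\Big)\|b\zeta\|_B.
\end{align*}
If $R$ is large, the bracket is at most $2e^{-L}$ for every $\bk$. This means that $\eta_w(s,B)\leq2e^{-L}\eta_w(b_j^Ls,B)$. Now take the supremum over $w$.
\end{proof}

\section{The Winning Strategy}\label{S:winning}

We keep $\fc$ and $u$ from Section \ref{S:estimates}, and allow the direction of the flow to depend on the point.

\begin{theorem}\label{T:winning}
Let $U\subseteq\RR^n$ be open, and let $Y:U\to\fc$ be locally Lipschitz. Then
$$
\big\{z\in U:\{e^{tY(z)}u(z)\Gamma:t\geq0\}\text{ is bounded in }G/\Gamma\big\}
$$
is HAW on $U$.
\end{theorem}

\subsection{Control of heights}
Fix $\beta\in(0,1/3)$. It is essential below that $\delta$ and $C_1$ do not depend on $R$.

\begin{proposition}\label{P:hold}
There are $\delta\in(0,1]$ and $C_1\geq1$ such that, for every $R>0$, the following holds for a suitable $\epsilon=\epsilon(R)$. Suppose that Bob has just played a ball $B$ of radius $\rho$. Let countably many $s_i\in\hG$ and $a_i\geq0$ be given, with $\sum_ia_i\,\hgt(s_i,B)^\delta<\infty$. Then Alice can play so that every later ball $B'$ of radius at least $\beta e^{-R}\rho$ satisfies
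$$
\sum_ia_i\,\hgt(s_i,B')^\delta\leq C_1\sum_ia_i\,\hgt(s_i,B)^\delta.
$$
\end{proposition}

\begin{proof}
Let $D$ bound the degrees of all the polynomials $\|su(z)w\|^2$, and take $\delta$ and $C_0$ from Lemma \ref{L:many}. Call $w\in\cW$ \textsl{critical} for $s$ if
$$
\eta_w(s,B)>C_2\,\epsilon\,\hgt(s,B).
$$
We claim that there is a constant $C_2$, independent of $\epsilon,s,B$, such that each degree contains at most one critical vector up to sign.

In rank one, (R2) shows that all cusp vectors but one, up to sign, satisfy $\eta_w(s,B)\leq\epsilon/\epsilon_0$. So we take $C_2=1/\epsilon_0$.

In higher rank, let $w,w'\in\cW$ have degree $r$ and be attached to distinct $\KK$-subspaces $W,W'$. Let $v,v'$ be attached to $W\cap W'$ and $W+W'$. They have degrees $r-k$ and $r+k$ for some $k\geq1$. If $v$ or $v'$ has degree $0$ or $d$, then it is a unit vector fixed by $\hG$, and the formula for $\eta$ gives the value $1$. So in all cases $\eta_v$ and $\eta_{v'}$ are at most $\hgt(s,B)$. For every $y\in\SL(\fg)$, covolumes satisfy the classical inequality \cite[Lemma 5.6]{EMM98}
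$$
\|yv\|\,\|yv'\|\leq\|yw\|\,\|yw'\|.
$$
Take $y=su(z)$ and apply \eqref{E:product}. Since
$$
2r(d-r)=(r-k)(d-r+k)+(r+k)(d-r-k)+2k^2,
$$
we obtain $\eta_w\eta_{w'}\ll\epsilon^{2k^2}\eta_v\eta_{v'}\leq\epsilon^2\hgt(s,B)^2$. This proves the claim.

If $w$ is not critical for $s$, then \eqref{E:remez} gives $\eta_w(s,B')\ll(e^R/\beta)^D\epsilon\,\hgt(s,B)$. We choose $\epsilon$ so small that this forces $\eta_w(s,B')\leq\hgt(s,B)$.

For $0<r<d$, put $f_{i,r}(z)=\|s_iu(z)w\|^2$ if $w$ is a critical vector of degree $r$ for $s_i$, and $f_{i,r}=1$ if there is none. The ratios $\|f_{i,r}\|_B/\|f_{i,r}\|_{B'}$ are at least $1$, so
$$
\hgt(s_i,B')\leq\hgt(s_i,B)\max_r\frac{\|f_{i,r}\|_B}{\|f_{i,r}\|_{B'}}.
$$
Alice applies Lemma \ref{L:many} to the $f_{i,r}$, with weights $a_i\,\hgt(s_i,B)^\delta$. The proposition follows with $C_1=dC_0$.
\end{proof}

\subsection{Choice of parameters}
We begin the proof of Theorem \ref{T:winning}. Dividing $Y(z)$ by $\max_\alpha\alpha(Y(z))$ changes neither the hypothesis nor the target set. So we assume that this maximum is $1$.

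Let Bob play his first ball, and let $\cY$ be its image under $Y$. Choose $\Lambda$ such that, for $z,z'$ in this ball, $Y(z)-Y(z')$ has operator norm at most $\Lambda\|z-z'\|$ on $V$. Take $\mu$ from Proposition \ref{P:global}, and $\delta,C_1$ from Proposition \ref{P:hold}. Then choose, in this order:
\begin{enumerate}
\item $L\in\NN$ such that $8JC_1(2e^{-L})^\delta\leq1/2$;
\item $R$ large enough for Proposition \ref{P:local}, with $\mu R\geq\kappa L$ and $e^{-R}<\beta$;
\item $\epsilon=\epsilon(R)$ as in Proposition \ref{P:hold};
\item $q_0\in\NN$ such that $e^{-q_0R}$ is less than Bob's first radius, and such that the numbers $\tau_q=\Lambda Re^{-qR}$ satisfy $\sum_{q\geq q_0}(q+1)\tau_q\leq\log2$.
\end{enumerate}
Put $\omega_{q_0}=1/2$ and $\omega_{q+1}=\omega_qe^{-\tau_q}$. Then $1/4\leq\omega_q\leq1/2$ for all $q\geq q_0$.

\subsection{The potential and Alice's strategy}
We may assume that Bob's radii tend to $0$. For $q\geq q_0$, let $B_q$ be his first ball of radius at most $e^{-qR}$. Its radius exceeds $\beta e^{-qR}$, so the $B_q$ are distinct. Let $Y_q$ be the value of $Y$ at the center of $B_q$. Define
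$$
s_q(\bk)=b^{L\bk}e^{(q+|\bk|)RY_q},\qquad s_q'(\bk)=b^{L\bk}e^{(q+1+|\bk|)RY_q},
$$
and
$$
\Phi_q=\sum_{\bk\in\NN_0^J}\omega_q^{|\bk|}\,\hgt\big(s_q(\bk),B_q\big)^\delta.
$$

Alice plays arbitrarily until $B_{q_0}$ appears. By Proposition \ref{P:global},
$$
\|s_{q_0}(\bk)uw\|_{B_{q_0}}\gg_{B_{q_0}}e^{(\mu R-\kappa L)|\bk|}\geq1
$$
for all $\bk$ and $w$. So the heights in $\Phi_{q_0}$ are bounded, and $\Phi_{q_0}<\infty$.

Suppose that $B_q$ has been played and that $\Phi_q<\infty$. Proposition \ref{P:local} applies to $s_q'(\bk)$ and $B_q$, and $b_j^Ls_q'(\bk)=s_q(\bk+\be_j)$. Hence
$$
\hgt\big(s_q'(\bk),B_q\big)^\delta\leq1+(2e^{-L})^\delta\sum_{j=1}^J\hgt\big(s_q(\bk+\be_j),B_q\big)^\delta.
$$
Multiply by $\omega_q^{|\bk|}$ and sum over $\bk$. Since $1/4\leq\omega_q\leq1/2$, we get
$$
\sum_{\bk}\omega_q^{|\bk|}\,\hgt\big(s_q'(\bk),B_q\big)^\delta\leq2^J+4J(2e^{-L})^\delta\Phi_q.
$$
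Until $B_{q+1}$ appears, Alice follows Proposition \ref{P:hold} for the maps $s_q'(\bk)$ and the weights $\omega_q^{|\bk|}$. This ensures that
\begin{equation}\label{E:stage}
\sum_{\bk}\omega_q^{|\bk|}\,\hgt\big(s_q'(\bk),B_{q+1}\big)^\delta\leq2^JC_1+\tfrac14\Phi_q.
\end{equation}

It remains to replace $Y_q$ by $Y_{q+1}$. We have
$$
s_{q+1}(\bk)=e^{(q+1+|\bk|)R(Y_{q+1}-Y_q)}\,s_q'(\bk).
$$
The inverse of the first factor has norm at most $e^{(q+1+|\bk|)\tau_q}\leq2e^{|\bk|\tau_q}$ on $V$. Since $\delta\leq1$ and $\omega_{q+1}e^{\tau_q}=\omega_q$, each term of $\Phi_{q+1}$ is at most twice the corresponding term on the left of \eqref{E:stage}. Therefore
\begin{equation}\label{E:contraction}
\Phi_{q+1}\leq\tfrac12\Phi_q+2^{J+1}C_1.
\end{equation}

\subsection{Proof of Theorem \ref{T:winning}}
By \eqref{E:contraction}, the sequence $(\Phi_q)$ is bounded. Its terms with $\bk=0$ show that
\begin{equation}\label{E:lower}
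\inf\big\{\|e^{qRY_q}uw\|_{B_q}:q\geq q_0,\ w\in\cW\big\}>0.
\end{equation}
Let $z_*$ be the common point of Bob's balls, and put $Y_*=Y(z_*)$. For $z\in B_q$ we have $u(z)=\exp(Z)u(z_*)$, with $Z\in\fh$ and $\|Z\|\ll e^{-qR}$. Thus
$$
e^{qRY_q}u(z)=\exp\big(\Ad(e^{qRY_q})Z\big)\cdot e^{qR(Y_q-Y_*)}\cdot e^{qRY_*}u(z_*).
$$
The first factor is bounded uniformly in $q$ and $z$, because every root is at most $1$ at $Y_q$. The second is bounded because $\|Y_q-Y_*\|\ll e^{-qR}$. So \eqref{E:lower} gives $\inf_{q,w}\|e^{qRY_*}u(z_*)w\|>0$. By Lemma \ref{L:mahler}, the points $e^{qRY_*}u(z_*)\Gamma$ form a bounded set. Hence the whole forward trajectory is bounded, and Alice wins.\qed

\section{Proofs of the Main Theorems}\label{S:proofs}

\subsection{The semisimple case}
Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, and let $\Gamma$ now be any lattice in $G$. Let $\fc$ be any face, and let $Q$ be the parabolic subgroup with Lie algebra $\fq$. For $y\in Q$ and $Y\in\fc$, the set $\{e^{tY}ye^{-tY}:t\geq0\}$ is bounded in $G$.

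\begin{theorem}\label{T:semisimple}
Let $N$ be a $C^1$ manifold, and let $Y:N\to\fc$ and $\phi:N\to G$ be $C^1$ maps. Suppose that $m\mapsto Q\phi(m)$ is a submersion from $N$ to $Q\backslash G$. Then
$$
\big\{m\in N:\{e^{tY(m)}\phi(m)\Gamma:t\geq0\}\text{ is bounded in }G/\Gamma\big\}
$$
is HAW on $N$.
\end{theorem}

\begin{proof}
There is a decomposition $G=\prod_iG_i$ such that $\Gamma$ is commensurable with a product of irreducible lattices $\Gamma_i\leq G_i$ \cite[Theorem 5.22]{Rag72}. The hypotheses pass to each factor. A trajectory is bounded if and only if its projection to every $G_i/\Gamma_i$ is bounded. Since finite intersections of HAW sets are HAW, we may assume that $\Gamma$ is irreducible. If $\Gamma$ is cocompact or $\fc=\{0\}$, then every trajectory is bounded, so we exclude these cases.

Fix $m_0\in N$ and put $g=\phi(m_0)$. Near $m_0$ we can write
$$
\phi(m)=y(m)\exp(Z(m))\,g,
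$$
with $C^1$ maps $y$ into $Q$ and $Z$ into $\fh$. By hypothesis $Z$ is a submersion. So in suitable $C^1$ coordinates near $m_0$ it is a linear surjection $\psi:\RR^n\to\fh$. The factor $y(m)$ does not affect boundedness, and Theorem \ref{T:winning} applies in these coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{T:orbits}}
The groups $F$ and $H$ lie in the identity component $G^\circ$. Each connected component of $X$ is a quotient of $G^\circ$ by a lattice. So we may assume that $G$ is connected.

Divide $G$ by its radical, then by the compact factors of the quotient, and then by the center. This gives a surjection $\pi:G\to\overline G$ onto a connected semisimple group with trivial center and no compact factors. The group $\pi(\Gamma)$ is a lattice in $\overline G$, and the induced map $G/\Gamma\to\overline G/\pi(\Gamma)$ is proper; see \cite{Gen15} and \cite[Corollary 5.17]{Rag72}.

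The flow $\pi(F)$ is again $\Ad$-diagonalizable. By the Jordan decomposition, $\pi(g_t)=k_te^{tY}$, where $\{k_t\}$ is a relatively compact one-parameter subgroup that commutes with $\{e^{tY}\}$, and $\ad Y$ is diagonalizable over $\RR$. Choose the Cartan data of $\overline G$ so that $Y$ lies in a face $\fc$. For $g\in G$, the trajectory $F^+g\Gamma$ is bounded if and only if $\{e^{tY}\pi(g)\pi(\Gamma):t\geq0\}$ is bounded. We apply Theorem \ref{T:semisimple} to $\overline G$, with the constant map $Y$.

For (ii), write $x=g\Gamma$, and take $N=H$ and $\phi(h)=\pi(hg)$. The complexification of $\Lie(H)$ is the sum of the eigenspaces of $\Ad(g_1)$ with eigenvalue of modulus greater than $1$. So $d\pi$ maps $\Lie(H)$ onto $\fh$, which is a complement of $\fq$. Thus $h\mapsto Q\phi(h)$ is a submersion, and (ii) follows.

For (i), take $N=G$ and $\phi=\pi$. Since $G\to X$ is a covering map, the set of $x\in X$ with $F^+x$ bounded is HAW on $X$. The same holds for the reversed flow, and we intersect the two sets.\qed

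\subsection{Proof of Theorem \ref{T:geodesics}}
We use standard facts on symmetric spaces \cite{Hel78}. After passing to a finite cover, $M=K\backslash G/\Gamma$, with $G$ and $\Gamma$ as in Theorem \ref{T:semisimple}. Write $p=Kg\Gamma$ and identify $T_pM$ with $\fp$. The geodesic ray in a direction $v\neq0$ is bounded if and only if $\{e^{tv}g\Gamma:t\geq0\}$ is bounded in $G/\Gamma$.

Under radial projection, the affine hyperplanes $\Pi\subseteq\fp$ that avoid the origin form an atlas of $S_pM$. So it suffices to play in one such $\Pi$. The regular set $\fp_\reg$ consists of the vectors $v$ for which $\ad v$ has the largest possible rank. Its complement lies in the zero set of a nonzero homogeneous polynomial, namely a minor of $\ad v$. This polynomial does not vanish identically on $\Pi$. By Lemma \ref{L:one}, Alice can force Bob into a ball contained in $\Pi\cap\fp_\reg$. It remains to prove the HAW property on this open set.

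Let $K_0$ be the centralizer of $\fa$ in $K$. The map $(Y,K_0k)\mapsto\Ad(k^{-1})Y$ is a diffeomorphism from $\fa^+\times K_0\backslash K$ onto $\fp_\reg$. So on a small neighborhood $N$ of any point of $\Pi\cap\fp_\reg$, we can write $v=\Ad(k(v)^{-1})Y(v)$, with smooth maps $k:N\to K$ and $Y:N\to\fa^+$. Then
$$
e^{tv}g=k(v)^{-1}e^{tY(v)}k(v)g,
$$
and the factor $k(v)^{-1}$ does not affect boundedness.

The projection $\fp_\reg\to K_0\backslash K$ is a submersion that is constant along rays. Hence its restriction to $N$ is a submersion. For the face $\fc=\fa^+$, the Iwasawa decomposition identifies $K_0\backslash K$ with $Q\backslash G$. So $v\mapsto Qk(v)g$ is a submersion, and Theorem \ref{T:semisimple} applies with $\phi(v)=k(v)g$.\qed

\end{document}
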